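\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\TP}{\textsc{Tracking Paths}}
\newcommand{\FT}{\textsc{$r$-Fault Tolerant Feedback Vertex Set}}
\newcommand{\prob}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\medskip}

\title{A Short Proof of Constant Factor Approximation for\\
Tracking Paths and Fault Tolerant Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tracking set in a graph with terminals $s$ and $t$ is a vertex set that no two
$s$-$t$ paths meet in the same sequence. Bla\v{z}ej, Choudhary, Knop,
K\v{r}i\v{s}\v{t}an, Such\'y, and Valla showed that a cheapest tracking set can
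be approximated within a factor of $6$, and within a factor of $4$ for unit
weights. We give a simpler proof, in which one short deterministic recursion
yields both factors. It assumes only the $2$-approximation for feedback vertex
set, linear programming, and maximum flow. The same argument gives their factors
$2r+2$ and $r+2$ for \FT{} even when $r$ is part of the input, a case that they
left open.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with two distinct vertices $s$
and~$t$. Given a set $T\subseteq V$ of \emph{trackers}, record for each $s$-$t$
path the trackers that it visits, in order. If different paths always have
different records, then $T$ is a \emph{tracking set}.

\prob{\TP}{A graph $G$, vertices $s$ and $t$, and positive integer vertex
weights $w$.}{A tracking set of least total weight.}

\paragraph{Known results.}
Tracking sets were introduced for shortest paths in~\cite{BKPS}. For arbitrary
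paths, Banik et al.~\cite{BCLRS} proved NP-hardness and recast the problem as a
covering problem. Eppstein et al.~\cite{EGLM} obtained a factor of $4$ on
unweighted planar graphs, and Goodrich et al.~\cite{GGKM} obtained logarithmic
factors on all graphs. Bla\v{z}ej et al.~\cite{BCKKSV} then proved the following
theorem. We know of no proof other than theirs.

\begin{theorem}[\cite{BCKKSV}]\label{thm:tp}
\TP{} can be approximated in polynomial time within a factor of $6$, and within
a factor of $4$ when all weights are equal.
\end{theorem}

We keep their opening, which is to remove a feedback vertex set and solve a
covering linear program on the remaining forest. We simplify the rest in two
ways.

\begin{itemize}
\item \emph{One rounding argument replaces two.} The proof in~\cite{BCKKSV}
passes to a second linear program, for multicut in forests. For general weights
it rounds this program by a random shift, which is then derandomized. For unit
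weights it separately proves that the program has an integral optimum and calls
an exact multicut algorithm. Here a single induction (Lemma~\ref{lem:cut}) does
all of this, and the algorithm is the same in both cases.

\item \emph{No result about tracking sets is assumed.} The proof
in~\cite{BCKKSV} quotes a characterization of tracking sets, a reduction rule,
and a verification algorithm~\cite{BCLRS,Cho}. It also uses the disjoint paths
algorithm of Kawarabayashi, Kobayashi, and Reed~\cite{KKR}. We prove the
characterization directly (Lemma~\ref{lem:gap}), and we need no verification and
no case analysis of cycles. Ordinary maximum flow replaces~\cite{KKR}, because it
never matters which of two vertices is linked to $s$ and which to~$t$.
\end{itemize}

\paragraph{Relation between FVS and Tracking Paths.}
A \emph{feedback vertex set} (fvs) is a set of vertices that meets every cycle.
Once the edges on no $s$-$t$ path are deleted, every tracking set is an
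fvs~\cite{BCLRS}. So is every solution to the following problem of
Misra~\cite{Mis}.

\prob{\FT}{A graph $G$ and positive integer vertex weights $w$.}{A vertex set of
least weight that has more than $r$ vertices on every cycle.}

Misra gave constant factors for $r=1$. Bla\v{z}ej et al.\ proved the next theorem
with running time $n^{O(r)}$, and left open the case in which $r$ grows with the
input.

\begin{theorem}\label{thm:ft}
\FT{} can be approximated within a factor of $2r+2$, and within a factor of $r+2$
when all weights are equal. The running time is polynomial even when $r$ is part
of the input.
\end{theorem}

\paragraph{Related work.}
Extending an approximate fvs by solving a covering problem on the remaining
forest goes back to Misra~\cite{Mis} and Goodrich et al.~\cite{GGKM}. The
averaging step in Lemma~\ref{lem:extend} is the one used in~\cite{BCKKSV}, and
earlier for rectangle stabbing~\cite{GIK}. The proof of Lemma~\ref{lem:cut}
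adapts to vertices the primal-dual argument of Garg, Vazirani, and
Yannakakis~\cite{GVY} for edge multicut in trees, written in local ratio
form~\cite{BBFR}. We break ties so that on unit weights it becomes the familiar
greedy algorithm for vertex multicut in trees (see~\cite{Mis}). This is why one
analysis gives both factors.

\paragraph{Preliminaries and notation.}
Let $n=|V|$. Paths are simple and may consist of one vertex. We identify a path
or cycle with its vertex set when convenient, and write $A^\circ$ for the set of
inner vertices of a path~$A$. For a vector $x$ indexed by vertices, let
$x(W)=\sum_{v\in W}x_v$ and $w\cdot x=\sum_v w(v)x_v$. A \emph{hitting set} of a
family of sets is a set that meets every member. We use three standard tools,
each of which runs in polynomial time.

\begin{enumerate}
\item[(T1)] In a vertex-weighted graph, find an fvs of at most twice the minimum
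weight~\cite{BBF}.
\item[(T2)] Minimize $w\cdot x$ over $x\ge0$ subject to constraints $x(W)\ge1$
with $W\neq\emptyset$. The constraints may be listed, or given by a polynomial
time procedure that finds a violated one whenever one exists~\cite{GLS}.
\item[(T3)] Decide whether two given vertex sets are joined by two
vertex-disjoint paths. This is maximum flow with unit vertex capacities.
\end{enumerate}

\section{Cutting Long Paths in Forests}

Given nonnegative rational vertex lengths $y$, call a path $P$ \emph{long} if
$y(P)\ge1$.

\begin{lemma}\label{lem:cut}
Let $F$ be a forest with nonnegative integer weights $w$ and lengths $y$. In
polynomial time one can find a vertex set $X$ that meets every long path and
satisfies $w(X)\le\mu\,(w\cdot y)$. Here $\mu=2$ in general, and $\mu=1$ in the
\emph{uniform case}, where all vertices that lie on long paths have the same
weight.
\end{lemma}

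\begin{proof}
We use induction on $|V(F)|$. If there is no long path, take $X=\emptyset$.
Otherwise root each tree, and call the vertex of a path nearest to the root its
\emph{top}. Choose a long path $P$ whose top $p$ is as deep as possible. Then
\begin{equation}\tag{$*$}
\text{a long path through a vertex $u\in P$ contains the whole path from $u$ to $p$,}
\end{equation}
because its top and $p$ both lie on the path from $u$ to the root, and its top
is no deeper than~$p$.

Let $v$ be a cheapest vertex of $P$, with ties broken in favour of $p$, and let
$\varepsilon=w(v)$. Obtain $w'\ge0$ from $w$ by subtracting $\varepsilon$ at every
vertex of~$P$. Solve the instance $(F-v,w',y)$ recursively and add $v$ to the
result. The chosen vertices now meet every long path of~$F$. Discard each chosen
vertex of $P$ that is a proper descendant of another chosen vertex of~$P$.
By~$(*)$, the remaining set $X$ still meets every long path.

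The path $P$ descends from $p$ in at most two branches, so $|X\cap P|\le2$. In
the uniform case $v=p$, so $X\cap P=\{p\}$. The recursive instance is then
uniform too, since by~$(*)$ the long paths of $F-p$ avoid~$P$. In either case
$|X\cap P|\le\mu\le\mu\,y(P)$. Using $w'(v)=0$ and the induction hypothesis, we
get
\[
w(X)=w'(X)+\varepsilon\,|X\cap P|
\le\mu\,(w'\cdot y)+\mu\,\varepsilon\,y(P)=\mu\,(w\cdot y).
\]
Each call examines at most $|V(F)|^2$ paths and deletes a vertex, so the running
time is polynomial.
\end{proof}

From now on $\mu=1$ if all weights of $G$ are equal, and $\mu=2$ otherwise. We
will write each of our two problems as the search for a cheapest hitting set of
a family $\mathcal W$ of nonempty subsets of~$V$. Let $\OPT$ be the weight of
such a set. Let $S$ be the fvs given by~(T1), let $F=G-S$, and let $\mathcal W_S$
consist of the members of $\mathcal W$ that are disjoint from~$S$. Our only
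linear program is
\begin{equation}\tag{LP}\label{lp}
\min\bigl\{\,w\cdot x \;:\; x\in\mathbb R_{\ge0}^{V\setminus S},\ \
x(W)\ge1\text{ for all }W\in\mathcal W_S\,\bigr\}.
\end{equation}

\begin{lemma}\label{lem:extend}
Suppose that every hitting set of $\mathcal W$ is an fvs, and that every member
of $\mathcal W_S$ is a union of at most $k$ paths of~$F$. From an optimal
solution $x$ of~\eqref{lp} one can compute, in polynomial time, a hitting set of
$\mathcal W$ of weight at most $(2+k\mu)\OPT$.
\end{lemma}

\begin{proof}
Let $X$ be given by Lemma~\ref{lem:cut} for $y=kx$. Each $W\in\mathcal W_S$ has
$y(W)\ge k$, so one of its paths is long and is met by~$X$. Hence $S\cup X$ is a
hitting set of~$\mathcal W$.

A cheapest hitting set is an fvs, so $w(S)\le2\OPT$. Its indicator vector,
restricted to $V\setminus S$, is feasible for~\eqref{lp}, so
$w(X)\le k\mu\,(w\cdot x)\le k\mu\OPT$.
\end{proof}

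\section{Approximate $r$-Fault Tolerant Feedback Vertex Set}

This section is not needed for Theorem~\ref{thm:tp}.

\begin{proof}[Proof of Theorem~\ref{thm:ft}]
The case $r=0$ is~(T1), so let $r\ge1$. If $G$ is a forest, the empty set is
optimal. If a shortest cycle has at most $r$ vertices, there is no solution. In
the remaining case $r<n$, and the members of
\[
\mathcal W=\{\,C\setminus Y \;:\; C\text{ is a cycle of }G,\ Y\subseteq C,\ |Y|\le r\,\}
\]
are nonempty. The hitting sets of $\mathcal W$ are exactly the sets with more
than $r$ vertices on every cycle, and each of them is an fvs. If $C\setminus Y$
avoids $S$, then $Y\ne\emptyset$, so $C\setminus Y$ is a union of at most $r$
paths of~$F$. Lemma~\ref{lem:extend} therefore gives the factor $2+r\mu$,
provided that we can solve~\eqref{lp}.

By~(T2) it suffices to find, for a given $x\ge0$, a violated constraint if there
is one. Extend $x$ by setting $x_v=1$ for $v\in S$. The violated constraints are
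now exactly the sets $W\in\mathcal W$ with $x(W)<1$. For each edge $ab$, compute
a cheapest $a$-$b$ walk in $G-ab$, where each visit to a vertex $v$ costs $x_v$
but up to $r$ visits may be declared free. This is a shortest path problem on
the $n(r+1)$ pairs consisting of a vertex and the number of free visits used.
Shortcutting a repeated vertex increases neither the cost nor the number of free
visits, so we may take the walk to be a path. With $ab$ it forms a cycle $C$, and
its cost is $x(C\setminus Y)$, where $Y$ is the set of free vertices. Conversely,
every member of $\mathcal W$ comes from some edge and some such path. The best
result over all edges thus minimizes $x(W)$ over~$\mathcal W$.
\end{proof}

\section{Approximate Tracking Set}

We first delete every edge that lies on no $s$-$t$ path, as in~\cite{BCLRS}. This
changes neither the $s$-$t$ paths nor the tracking sets. It can be done
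with~(T3), since an edge $ab$ lies on an $s$-$t$ path exactly when two disjoint
paths join $\{s,t\}$ to $\{a,b\}$.

Let $A$ and $B$ be distinct paths with the same ends. We call
$A^\circ\cup B^\circ$ a \emph{gap} if there are paths $L$ and $R$ for which both
concatenations $LAR$ and $LBR$ are $s$-$t$ paths. The sets $A^\circ$ and $B^\circ$
may overlap. Gaps are nonempty because $G$ is simple. The next lemma is a form
of the tracking set condition of Banik et al.~\cite{BCLRS}.

\begin{lemma}\label{lem:gap}
A set $T\subseteq V$ is a tracking set if and only if it meets every gap.
\end{lemma}

\begin{proof}
If $T$ misses the gap $A^\circ\cup B^\circ$, then $LAR$ and $LBR$ have the same
record.

Conversely, let $P\ne Q$ be $s$-$t$ paths with the same record. Let $L$ be their
longest common initial subpath, and let $z_0$ be its last vertex. After $z_0$,
both paths visit the same vertices $z_1,\dots,z_m=t$ of $T\cup\{t\}$ in the same
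order. Let $P_i$ and $Q_i$ be their subpaths from $z_{i-1}$ to $z_i$, and let
$H_i$ be the graph $P_1\cup Q_1\cup\dots\cup P_i\cup Q_i$.

Choose the largest $j$ such that $H_j$ contains two distinct $z_0$-$z_j$ paths
$A$ and $B$ with no inner vertex in~$T$. The paths $P_1$ and $Q_1$ show that such
a $j\ge1$ exists. The set $W=A^\circ\cup B^\circ$ avoids $T$, and we show that it
is a gap.

We claim that for each $i>j$, one of $P_i$ and $Q_i$ avoids~$W$. Otherwise, let
$u$ and $v$ be their respective last vertices in~$W$. A common vertex of $P_i$
and $Q_i$ either equals $z_j$ or follows $z_j$ on both $P$ and $Q$, so it is not
in $W\subseteq V(H_j)\setminus\{z_j\}$. Hence $u\ne v$. Follow $A$ or $B$ from
$z_0$ to $u$, and then $P_i$ from $u$ to~$z_i$. This gives a $z_0$-$z_i$ path in
$H_i$ that has no inner vertex in $T$ and whose last vertex in $W$ is~$u$. The
same construction with $v$ and $Q_i$ gives a different such path. This
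contradicts the choice of $j$ and proves the claim.

Joining the subpaths given by the claim yields a walk from $z_j$ to $t$ that
avoids $W$ and~$L$. Shorten it to a path~$R$. Since $H_j$ meets $L$ only in
$z_0$, both $LAR$ and $LBR$ are $s$-$t$ paths.
\end{proof}

\begin{theorem}[precise version of Theorem~\ref{thm:tp}]
A tracking set of weight at most $2+2\mu$ times the minimum can be found in
deterministic polynomial time. The factor is $6$ for arbitrary weights and $4$
for equal weights.
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the family of gaps. By Lemma~\ref{lem:gap}, its hitting sets
are the tracking sets. We check that Lemma~\ref{lem:extend} applies with $k=2$.

\emph{Every hitting set is an fvs.} We argue as in~\cite{EGLM}. Given a cycle
$C$, take an $s$-$t$ path through an edge of $C$, and let $a\ne b$ be its first
and last vertices on~$C$. Its parts from $s$ to $a$ and from $b$ to $t$ serve as
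$L$ and $R$ for the two $a$-$b$ arcs of~$C$. Hence $C\setminus\{a,b\}$ is a gap.

\emph{Every member of $\mathcal W_S$ is a union of at most two paths of $F$.} If
$A^\circ\cup B^\circ$ avoids $S$, then each of $A^\circ$ and $B^\circ$ is empty or
a path of~$F$.

\emph{The program \eqref{lp} can be solved in polynomial time.} A path of $F$ is
determined by its ends. So we can list all $O(n^6)$ pairs of distinct paths
$A,B$ that have common ends $a,b$ and no inner vertex in~$S$. Suitable $L$ and
$R$ exist exactly when $G-(A^\circ\cup B^\circ)$ contains two disjoint paths
joining $\{s,t\}$ to $\{a,b\}$, which we test by~(T3). This lists
$\mathcal W_S$, and~(T2) solves the program.
\end{proof}

\end{document}
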